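\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_p}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Divergence of spherical partial sums]
{Divergence of spherical partial sums\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

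\begin{abstract}
We show that the analogue of Luzin's conjecture for spherical partial sums is false over the local field $\F((1/T))$, $p$ odd. For every nondegenerate quadratic form in $d\ge3$ variables there is a continuous function whose spherical partial sums diverge almost everywhere, and for $d=2$ the maximal partial sum operator is unbounded on $L^2$. We also show that in this setting the weighted inequality proposed by Stein fails with every power of the weight.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mathcal R^\alpha_t$ be the Bochner--Riesz mean with multiplier $(1-|\xi|^2/t^2)_+^\alpha$, acting on Fourier integrals or Fourier series in $d$ variables. The $L^2$ bound for Stein's square function \cite{st58} implies that $\mathcal R^\alpha_tf\to f$ almost everywhere whenever $f\in L^2$ and $\alpha>0$. Sharp $L^p$ bounds for the square function were obtained by Carbery \cite{ca} in the plane, and in higher dimensions, for restricted ranges of $p$, by Lee, Rogers and Seeger \cite{lrs} and by Gan, Oh and Wu \cite{gow}, among others. A proof of the local smoothing conjecture in three dimensions has recently appeared \cite{oai}.

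These results do not reach the order $\alpha=0$, that is, the partial sums themselves. For $d=1$ the partial sums of an $L^2$ function converge almost everywhere by Carleson's theorem \cite{carl}. For $d\ge2$ the corresponding statement is Luzin's conjecture for spherical sums, which is open even for continuous functions; see \cite{ain} for its early history.

We settle this question for $d\ge 3$, in the negative, when the real numbers are replaced by a field of Laurent series. Let $p$ be an odd prime, $A=\F[T]$ and $K=\F((1/T))$, with $|T|=p$. The compact group $K/A$ is identified with $\T=\{x\in K:|x|<1\}$. Put $\chi(u)=\exp(2\pi iu/p)$ for $u\in\F$, and $e(x)=\chi(\operatorname{res}x)$, where $\operatorname{res}x$ is the coefficient of $T^{-1}$ in $x$. The characters of $\T^d$ are the functions $e(n\cdot x)$, $n\in A^d$. We order $A$ by writing the coefficients of a polynomial as $0,\dots,p-1$ and substituting $T=p$. In this order Carleson's theorem holds on $\T$, as was shown by Gosselin \cite{go} following Billard's work on Walsh series \cite{bi}. Given a nondegenerate quadratic form $Q$ in $d$ variables with coefficients in $A$, the spherical partial sums of $f\in L^2(\T^d)$ are
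$$
S_\la f(x)=\sum_{n\in A^d:\;Q(n)\le\la}\widehat f(n)\,e(n\cdot x),\qquad \la\in A .
$$
These are orthogonal projections on $L^2$. They are finite sums if $Q$ is anisotropic, which is the counterpart of being definite. An example is $Q(n)=n_1^2-un_2^2+Tn_3^2$ with $u$ a nonsquare in $\F$.

\begin{theorem}\label{main}
Let $d\ge3$. For every nondegenerate $Q$ there is a continuous function $f$ on $\T^d$ such that
$$
\limsup_{\la\to\infty}|S_\la f(x)|=\infty\quad\text{for almost every }x\in\T^d .
$$
\end{theorem}

In two dimensions we obtain the failure of the maximal inequality.

\begin{theorem}\label{plane}
Let $d=2$. For every nondegenerate $Q$ the operator $f\mapsto\sup_\la|S_\la f|$ is unbounded on $L^2(\T^2)$.
\end{theorem}

Much of the Euclidean theory has a counterpart over $K$. Besides Carleson's theorem one has wave packet decompositions, C\'ordoba's $L^4$ square function estimate (see \cite{bbh}) and Kakeya estimates (see \cite{sa}), and the proofs are often simpler because all cutoffs are sharp. Theorem \ref{main} shows that no argument which is equally valid over $K$ can prove Luzin's conjecture for $d\ge3$. By Theorem \ref{plane}, the same is true of the $L^2$ bound for the maximal disc multiplier. We are not aware of an earlier counterexample for summation by a nondegenerate quadratic form, over any local field.

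\subsubsection*{\bf Weighted norm inequalities}
Stein \cite{st79} asked whether weighted $L^2$ inequalities for Bochner--Riesz operators are governed by a Nikodym maximal function. This question motivates the weighted estimates in \cite{lrs}. Define the Schr\"odinger group on $L^2(K)$ by
$$
\widehat{U_sf}(\xi)=e(-s\xi^2/2)\widehat f(\xi),
$$
and call the sets $\{(x,s)\in K\times\T:x-a-bs\in\T\}$ tubes. They have measure one. A weak form of Stein's proposal is the inequality
\begin{equation}\label{stein}
\int_\T\int_K|U_sf|^2w\,dx\,ds\le C\sup_{R\text{ a tube}}\Big(\int_Rw^r\Big)^{1/r}\|f\|_2^2 .
\end{equation}
For $r=1$ the Euclidean version is the Mizohata--Takeuchi conjecture. It was disproved by Cairo \cite{cairo}, and it is now known to fail by a power of the scale \cite{cz,cgkozz}. The next theorem shows that \eqref{stein} fails for every $r<\infty$. Indeed, sets of arbitrarily small density in all tubes can carry almost all of the mass of a solution.

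\begin{theorem}\label{weights}
For every $\eps>0$ there is a nonzero $f\in L^2(K)$ with the following property. For all $s\in\T$ outside a set of measure $\eps$, the support of $U_sf$ meets every coset of $\T$ in a set of measure at most $\eps$.
\end{theorem}

\subsubsection*{\bf The method}
The main step is Theorem \ref{program} below. It states that a finite dimensional space can be embedded in $L^2(K)$ in such a way that, at most times $s$, a prescribed basis depending on $s$ is mapped by $U_s$ to functions with disjoint supports. With this freedom we place a rearranged polynomial with large partial sums on a positive proportion of the time slices of one function.

The embedding is found by trial and repetition. Suppose that it fails on a ball $I$ of times. We superimpose many translated and modulated copies of it, arranged along a Besicovitch set. The copies are disjoint at times outside $I$, so nothing already achieved is lost. At times in $I$ they overlap, and we give them random quadratic phases. The key point is that this repairs a proportion of $I$ which is bounded below \emph{independently of the complexity of the previous steps}. It comes from the fact that a random symmetric matrix over $\F$ has a kernel of given dimension with a probability that does not decay with the size of the matrix.

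Several ingredients are borrowed. The use of a Besicovitch set whose tubes overlap in one region and are disjoint in another is Fefferman's \cite{fe}, and sets with prescribed projections were constructed by Falconer \cite{fa}. Kakeya sets over power series rings which are additive subgroups are due to Dummit and Hablicsek \cite{dh}, and random constructions to Caruso \cite{car}. The spaces of invariant vectors in \S\ref{stronger} are the stabilizer codes of \cite{crss,got}. The polynomials in the appendix come from the classical rearrangement of the Haar system by Ul'yanov and Olevskii \cite{ol}; see Lewko \cite{le} for a recent use of rearranged polynomials in a different divergence problem.

\subsubsection*{Remark}
We do not resolve the Euclidean conjecture. Our Besicovitch sets are finite additive subgroups of phase space, and $\R^2$ has no nontrivial ones. We also leave open whether almost everywhere convergence holds over $K$ when $d=2$. The third dimension is used only to make the large values of the partial sums occur at a single height.

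\subsubsection*{This paper}
In \S\ref{stronger} we state the results for the Schr\"odinger group on which the theorems above rest, and reformulate them in terms of subgroups of phase space. Two probabilistic lemmas are proved in \S\ref{lemmas}. They are used in \S\ref{proofprogram} to prove the results of \S\ref{stronger} and Theorem \ref{weights}. Theorems \ref{main} and \ref{plane} are proved in \S\ref{divergence}. Appendix \ref{polys} contains the construction of the rearranged polynomials.

\subsubsection*{Some notational references}
We write $a\lc b$ if $a\le Cb$ with $C$ depending only on $p$ and $Q$, and $a\approx b$ if $a\lc b\lc a$. Haar measure on $K$ is normalized by $|\T|=1$, and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, so that $\widehat{\one_\T}=\one_\T$. We put $\cO=\{|x|\le1\}$. A ball is a coset of some $T^m\T$. The space $\cS(K^d)$ consists of the locally constant functions of compact support, and it is preserved by the Fourier transform. The multiplier operator with symbol $m$ is $m(D)$. The words linear, subspace and dimension refer to the field $\F$, unless we say otherwise.

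\section{A stronger result for the Schr\"odinger group}\label{stronger}

For $k\ge0$ let $V=\F^k\times\F^k$, with the symplectic form $[(a,b),(a',b')]=b\cdot a'-a\cdot b'$. The Weyl operators on $\ell^2(\F^k)$ are
$$
W_0(a,b)\varphi(x)=\chi\big(b\cdot(x-a/2)\big)\varphi(x-a).
$$
If $L\subset V$ is a Lagrangian subspace, then $W_0$ restricts to a representation of $L$ in which every character occurs once. Let $\cB(L)$ be an orthonormal basis of joint eigenvectors. For example, $L=0\times\F^k$ gives the standard basis and $L=\F^k\times0$ gives the Fourier basis.

We say that a linear isometry $\cJ:\ell^2(\F^k)\to L^2(K)$ \emph{separates $L$ at time $s$, with size $m$}, if the functions $U_s\cJ\varphi$, $\varphi\in\cB(L)$, have pairwise disjoint supports of measure $m$, on which they have modulus $m^{-1/2}$.

\begin{theorem}\label{program}
Let $I_1,\dots,I_J$ be disjoint balls in $\cO$, let $L_1,\dots,L_J$ be Lagrangian subspaces of $V$, and let $\delta>0$. There are an isometry $\cJ$ with values in $\cS(K)$ and compact open sets $G_j\subset I_j$, with $|G_j|\ge(1-\delta)|I_j|$, such that $\cJ$ separates $L_j$ at every time $s\in G_j$. The size $m(s)$ is a locally constant function of $s$.
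\end{theorem}

The size varies a great deal with $s$. We shall compensate for this in another variable, by means of the next result.

\begin{theorem}\label{size}
Let $I_1,\dots,I_J$ be disjoint balls in $\cO$ and let $\mu_1,\dots,\mu_J>0$. There are $w\in\cS(K)$ with $\|w\|_2=1$, a number $\eta>0$, and compact open sets $G_j\subset I_j$ with $|G_j|\ge|I_j|/2$, such that for $s\in G_j$ the function $U_sw$ has constant modulus on its support, and this support has measure $\approx\eta\mu_j$.
\end{theorem}

\subsection*{Subgroups of phase space}
On $K^2$ we use the $\F$-valued form $[(a,b),(a',b')]=\operatorname{res}(ba'-ab')$ and the operators
$$
W(a,b)f(x)=e\big(b(x-a/2)\big)f(x-a).
$$
They satisfy $W(z)W(z')=\chi([z,z']/2)W(z+z')$, as do the operators $W_0$. The form identifies $K^2$ with its Pontryagin dual, and we write $X^\perp$ for the annihilator of a closed subspace $X$. If $X$ is compact and open then so is $X^\perp$, and $(X\cap Y)^\perp=X^\perp+Y^\perp$ for every closed subspace $Y$. We call $X$ Lagrangian if $X=X^\perp$. Put
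$$
\pi_s(a,b)=a+sb,\qquad \ell_s=\ker\pi_s .
$$
The lines $\ell_s$ and the square $\T^2$ are Lagrangian. A computation on the Fourier side gives
\begin{equation}\label{egorov}
U_sW(z)=W(\pi_sz,b)\,U_s,\qquad z=(a,b).
\end{equation}

A \emph{code} is a pair $(\Gamma,\sigma)$, where $\Gamma\subset K^2$ is a compact open subspace with $\Gamma\subset\Gamma^\perp$, and $\sigma:\Gamma^\perp\to V$ is a surjective linear map with kernel $\Gamma$ which preserves the forms. If $\ell\subset K^2$ and $L\subset V$ are Lagrangian, we say that the code \emph{reads $L$ from $\ell$} if
$$
\sigma(\Gamma^\perp\cap\ell)\supset L .
$$
The left hand side is isotropic, so this inclusion is then an equality.

If $s'$ is close to $s$, the shear $(a,b)\mapsto(a+(s-s')b,b)$, which maps $\ell_s$ onto $\ell_{s'}$, moves the points of $\Gamma^\perp$ by elements of $\Gamma$. Hence $\sigma(\Gamma^\perp\cap\ell_s)$ is a locally constant function of $s$. So is $\pi_sX$, for any compact open subspace $X$.

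\begin{lemma}\label{slices}
For every code there is an isometry $\cJ:\ell^2(\F^k)\to L^2(K)$, with values in $\cS(K)$, such that
\begin{equation}\label{intertwine}
W(z)\cJ=\cJ W_0(\sigma z),\qquad z\in\Gamma^\perp .
\end{equation}
If the code reads $L$ from $\ell_s$, then $\cJ$ separates $L$ at time $s$, with size $|\pi_s(\sigma^{-1}L)|$.
\end{lemma}

\begin{proof}
The restriction of $W$ to $\Gamma$ is a unitary representation of a compact abelian group, so it has a joint eigenvector $f$. Write the corresponding character as $z\mapsto\chi([z_0,z])$. Then $W(z_0)f$ is fixed by $W(\Gamma)$. Thus the space of fixed vectors is nonzero. It is contained in $\cS(K)$, because $\Gamma$ contains all small translations and modulations. The operators $W(z)$, $z\in\Gamma^\perp$, act on this space, depend there only on $\sigma z$, and obey the same relations as the $W_0(\sigma z)$. The Stone--von Neumann theorem for the finite Heisenberg group now yields $\cJ$.

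The subspace $X=\sigma^{-1}L$ is Lagrangian. Let $\varphi\in\cB(L)$ and $g=U_s\cJ\varphi$. By \eqref{egorov} and \eqref{intertwine}, $g$ is an eigenfunction of $W(\pi_sz,b)$ for each $z=(a,b)\in X$. Hence $|g|$ is invariant under translation by $\pi_sX$. If $z\in X\cap\ell_s$, this operator is multiplication by $e(bx)$. The set of $x$ at which all these characters equal one is $\{x:(x,0)\in X+\ell_s\}=\pi_sX$. Therefore $g$ is supported on a single coset of $\pi_sX$ and has constant modulus there. Finally $\sigma(X\cap\ell_s)=L$. Distinct elements of $\cB(L)$ thus give distinct characters of $X\cap\ell_s$, and so distinct cosets.
\end{proof}

\section{Besicovitch subgroups and random symmetric forms}\label{lemmas}

The first lemma provides a finite subgroup of phase space whose projections are injective, with room to spare, at all times outside a given ball, and have a large kernel at most times inside it.

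\begin{lemma}\label{besic}
Let $\fB\subset K$ be a ball containing $0$, let $I\subset\cO$ be a ball, and let $n\ge1$. There is a random subspace $Z\subset K^2$ of dimension $n$ with the following properties.

(i) If $z\in Z\setminus\{0\}$, then $z\notin\fB^2$, and $\pi_sz\notin\fB$ for all $s\in\cO\setminus I$.

(ii) Let $s\in I$, let $X$ be an open subgroup of $\fB$ of index $p^\kappa$, and let $c=\dim\{z\in Z:\pi_sz\in X\}$. Then
$$
\E\,p^{c}\le1+np^{-\kappa},\qquad \Prob(c<j)\le\frac{2p^{\kappa+j}}n\quad(j\ge0).
$$
\end{lemma}

\begin{proof}
Write $I=s_0+\beta\fB$ with $\beta\in K$. Choose $s_1,\dots,s_n$ independently and uniformly in $I$, and let $Z$ be spanned by
$$
z_i=\beta^{-1}T^i(-s_i,1),\qquad i=1,\dots,n .
$$
Since $\beta\fB\subset\cO$, the second coordinates of the $z_i$ lie outside $\fB$, and they have distinct absolute values. We have $\pi_sz_i=\beta^{-1}T^i(s-s_i)$. For $s\notin I$ we have $|s-s_i|=|s-s_0|$, so these numbers also lie outside $\fB$ and have distinct absolute values. The ultrametric inequality gives (i).

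For $s\in I$ the numbers $\pi_sz_i$ are independent and uniformly distributed in $T^i\fB$. Let $c_i$ be defined like $c$, with the span of $z_1,\dots,z_i$ in place of $Z$, and let $c_0=0$. The group generated by $X$ and $\pi_sz_1,\dots,\pi_sz_{i-1}$ has measure $p^{i-1-c_{i-1}}|X|$, and so it has index $p^{\kappa+1+c_{i-1}}$ in $T^i\fB$. Given the past, we therefore have $c_i=c_{i-1}+1$ with probability $p^{-\kappa-1-c_{i-1}}$, and $c_i=c_{i-1}$ otherwise. It follows that $\E\,p^{c_i}-\E\,p^{c_{i-1}}=(p-1)p^{-\kappa-1}$, which proves the first estimate. The expected time for this Markov chain to reach $j$ is $\sum_{i<j}p^{\kappa+1+i}\le2p^{\kappa+j}$. The second estimate follows from Markov's inequality.
\end{proof}

In the next lemma it is essential that the bounds do not depend on $c$.

\begin{lemma}\label{forms}
Let $C$ be a vector space of dimension $c$. Choose a linear map $\Phi:C\to V$ and a symmetric bilinear form $B$ on $C$, independently and uniformly, and put
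$$
M(z,z')=B(z,z')-\tfrac12[\Phi z,\Phi z'],\qquad N=\{z\in C:M(z,\cdot)=0\}.
$$
Then $\E\,\#N\le2$. Moreover, there is $\eps_k>0$, depending only on $k$ and $p$, such that for $c\ge k$ and every Lagrangian $L\subset V$,
$$
\Prob\big(L\subset\Phi(N)\big)\ge\eps_k .
$$
\end{lemma}

\begin{proof}
Fix $\Phi$ and a subspace $C'\subset C$ of dimension $j$. The condition $C'\subset N$ prescribes $B$ on $C'\times C$. The prescription is consistent with the symmetry of $B$ exactly when $\Phi(C')$ is isotropic. In that case it has probability $p^{-jc+j(j-1)/2}$, and otherwise it has probability zero. Taking $j=1$ gives $\E\,\#N\le2$. There are at most $p^{jc+jm}$ tuples in $C^m$ which span a space of dimension $j$. Hence, for all $m$,
\begin{equation}\label{moments}
\E\,(\#N)^m\le\sum_{j=0}^mp^{jm+j(j-1)/2}.
\end{equation}

Let $\mathcal X$ be the number of linear maps $g:L\to N$ with $\Phi g=\mathrm{id}_L$. For $c\ge k$ there are $p^{kc}\prod_{i<k}(1-p^{i-c})\ge p^{kc}/2$ injective linear maps $g:L\to C$. Each satisfies $\Phi g=\mathrm{id}_L$ with probability $p^{-2k^2}$. Given this, $\Phi(gL)$ is isotropic, so $gL\subset N$ with probability at least $p^{-kc}$. Thus $\E\mathcal X\ge p^{-2k^2}/2$. On the other hand $\mathcal X\le(\#N)^k$, so \eqref{moments} bounds $\E\mathcal X^2$ in terms of $k$ and $p$. The lemma follows from $\Prob(\mathcal X\ge1)\ge(\E\mathcal X)^2/\E\mathcal X^2$.
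\end{proof}

\section{Proof of the results for the Schr\"odinger group}\label{proofprogram}

The following proposition describes the effect of superimposing the copies $W(z)\cJ$, $z\in Z$, with random phases. In it, the subspace $C$ records which copies overlap.

\begin{proposition}\label{extend}
Let $(\Gamma,\sigma)$ be a code and let $Z\subset K^2$ be a finite subspace with $Z\cap\Gamma^\perp=\{0\}$. There is a random code $(\Gamma',\sigma')$, defined on a finite probability space, such that the following holds for every Lagrangian $\ell\subset K^2$, where $C=Z\cap(\Gamma^\perp+\ell)$.

(i) If $C=\{0\}$, then $\sigma'(\Gamma'^\perp\cap\ell)\supset\sigma(\Gamma^\perp\cap\ell)$.

(ii) There is a random pair $(\Phi,N)$, distributed as in Lemma \ref{forms}, such that $\sigma'(\Gamma'^\perp\cap\ell)\supset\Phi(N)$.

(iii) If $k=0$ and $\ell=\ell_s$, then, with the same $N$,
$$
|\pi_s\Gamma'|=\frac{\#Z}{\#C\;\#N}\,|\pi_s\Gamma| .
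$$
\end{proposition}

\begin{proof}
Consider the map $\gamma\mapsto[\gamma,\cdot\,]|_Z$ from $\Gamma$ to the dual space $Z^*$. It is onto, because $Z\cap\Gamma^\perp=\{0\}$. Since $(\Gamma\cap\ell)^\perp=\Gamma^\perp+\ell$, we also have
\begin{equation}\label{annih}
\big\{[\gamma,\cdot\,]|_Z:\gamma\in\Gamma\cap\ell\big\}=\big\{\alpha\in Z^*:\alpha|_C=0\big\}.
\end{equation}
Fix a linear right inverse $r:Z^*\to\Gamma$ of this map, and a linear right inverse $\iota:V\to\Gamma^\perp$ of $\sigma$.

Choose a linear map $Y:Z\to V$ and a symmetric bilinear form $B_0$ on $Z$, independently and uniformly. Define
\begin{align*}
\beta(z,z')&=B_0(z,z')-\tfrac12[z+\iota Yz,\,z'+\iota Yz'],\\
y(z)&=\iota Yz+r\big(\beta(z,\cdot)\big).
\end{align*}
Then $y:Z\to\Gamma^\perp$ is linear, $\sigma y=Y$, and
$$
[z+y(z),z'+y(z')]=[z+\iota Yz,\,z'+\iota Yz']+\beta(z,z')-\beta(z',z)=0 .
$$
So $\widetilde Z=\{z+y(z):z\in Z\}$ is isotropic. Note that
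\begin{equation}\label{samepair}
[\gamma,z+y(z)]=[\gamma,z],\qquad\gamma\in\Gamma,\ z\in Z .
\end{equation}
Put $\Gamma'=\widetilde Z\oplus(\Gamma\cap Z^\perp)$. This is a compact open isotropic subspace, and
$$
\Gamma'^\perp=\widetilde Z^\perp\cap(Z+\Gamma^\perp)=\widetilde Z\oplus(\Gamma^\perp\cap\widetilde Z^\perp).
$$
Define $\sigma'(\tilde z+v)=\sigma v$ for $\tilde z\in\widetilde Z$ and $v\in\Gamma^\perp\cap\widetilde Z^\perp$. This map preserves the forms and has kernel $\Gamma'$. It is onto because, by \eqref{samepair}, any $v\in\Gamma^\perp$ can be made orthogonal to $\widetilde Z$ by adding an element of $\Gamma$. Thus $(\Gamma',\sigma')$ is a code.

(i) Let $v\in\Gamma^\perp\cap\ell$. If $C=\{0\}$, then by \eqref{annih} the element of $\Gamma$ just used can be taken in $\Gamma\cap\ell$. The sum lies in $\Gamma'^\perp\cap\ell$, and $\sigma'$ maps it to $\sigma v$.

(ii) Fix a linear map $v:C\to\Gamma^\perp$ with $z+v(z)\in\ell$. For $z,z'\in C$ put
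$$
\Phi z=\sigma v(z)-Yz,\qquad M(z,z')=[z+v(z),\,z'+y(z')].
$$
The map $\Phi:C\to V$ is uniformly distributed. We have
$$
M(z,z')=[z+v(z),\,z'+\iota Yz']-\beta(z',z),
$$
so, for each fixed $Y$, the symmetric part of $M$ is uniformly distributed. Since $\ell$ and $\widetilde Z$ are isotropic,
$$
[\Phi z,\Phi z']=[v(z)-y(z),\,v(z')-y(z')]=M(z',z)-M(z,z').
$$
Hence $\Phi$, $M$ and $N=\{z\in C:M(z,\cdot)=0\}$ are distributed as in Lemma \ref{forms}.

By \eqref{annih} and \eqref{samepair}, an element $z\in C$ lies in $N$ if and only if there is $\gamma\in\Gamma\cap\ell$ with $z+v(z)+\gamma\in\widetilde Z^\perp$. In that case $z+v(z)+\gamma$ belongs to $\Gamma'^\perp\cap\ell$, and its image under $\sigma'$ is $\sigma(v(z)-y(z)+\gamma)=\Phi z$.

(iii) If $k=0$, then $\Gamma$ and $\Gamma'$ are Lagrangian and $\Gamma'\subset Z\oplus\Gamma$. The group $\pi_s(Z+\Gamma)$ has measure $|\pi_s\Gamma|\,\#Z/\#C$. By duality, the index of $\pi_s\Gamma'$ in it is
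$$
[Z+\Gamma+\ell:\Gamma'+\ell]=[\Gamma'\cap\ell:Z^\perp\cap\Gamma\cap\ell].
$$
The projection of $\Gamma'\cap\ell$ to $Z$ has kernel $Z^\perp\cap\Gamma\cap\ell$. Its image is $N$, by the last paragraph of the proof of (ii). So the index is $\#N$.
\end{proof}

\begin{proposition}\label{codes}
Let $I_j$, $L_j$ and $\delta$ be as in Theorem \ref{program}, and let $L_0\subset V$ be another Lagrangian. There is a code which reads $L_0$ from $\T^2$ and which, for each $j$, reads $L_j$ from $\ell_s$ for all $s\in I_j$ outside a set of measure at most $\delta|I_j|$.
\end{proposition}

\begin{proof}
Start with $\Gamma=\T\times T^{-k}\T$, so that $\Gamma^\perp=T^k\T\times\T$. The quotient $\Gamma^\perp/\Gamma$ is a symplectic space of dimension $2k$ in which $\T^2/\Gamma$ is Lagrangian. We may therefore choose $\sigma$ so that the code reads $L_0$ from $\T^2$.

Suppose that we have a code which reads $L_0$ from $\T^2$. Call $s\in I_j$ good if the code reads $L_j$ from $\ell_s$, and bad otherwise. The bad times form a finite union of balls. Let $I\subset I_j$ be one of them. Choose a ball $\fB$ with $\Gamma^\perp+\T^2\subset\fB^2$. Since $\Gamma^\perp$ is open, the index of $X=\pi_s\Gamma^\perp$ in $\fB$ is bounded uniformly in $s\in\cO$. By Lemma \ref{besic}, with $n$ large, and Fubini's theorem, there is a subspace $Z$ satisfying part (i) of that lemma for which
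$$
C_s=Z\cap(\Gamma^\perp+\ell_s)=\{z\in Z:\pi_sz\in\pi_s\Gamma^\perp\}
$$
has dimension at least $k$ on half of $I$.

Apply Proposition \ref{extend} with this $Z$. We have $Z\cap(\Gamma^\perp+\T^2)=\{0\}$, and $C_s=\{0\}$ for $s\in\cO\setminus I$. Hence the new code still reads $L_0$ from $\T^2$, and all good times outside $I$ remain good. Each $s\in I$ with $\dim C_s\ge k$ becomes good with probability at least $\eps_k$, by Lemma \ref{forms}. For some realization, the good times therefore occupy at least the proportion $\eps_k/2$ of $I$.

Treating the bad balls one after another reduces the measure of the bad set in each $I_j$ by the factor $1-\eps_k/2$. Since $\eps_k$ does not depend on the code, finitely many repetitions of this procedure prove the proposition.
\end{proof}

Theorem \ref{program} follows from Proposition \ref{codes} and Lemma \ref{slices}.

\begin{proof}[Proof of Theorem \ref{size}]
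After multiplying the $\mu_j$ by a common factor we may assume that $\mu_j\le1$. Take $k=0$. By Lemma \ref{slices} it suffices to find a compact open Lagrangian $\Gamma$ and a number $\eta$ such that $|\pi_s\Gamma|\approx\eta\mu_j$ on half of each $I_j$.

Begin with $\Gamma=\T^2$, for which $|\pi_s\Gamma|=1$ on $\cO$. Suppose inductively that, for some $\eta$, the conclusion holds for $I_1,\dots,I_{j-1}$, and that $|\pi_s\Gamma|=\eta$ on $I_j\cup\dots\cup I_J$. Choose $\fB$ with $\Gamma\subset\fB^2$, put $p^\kappa=|\fB|/\eta$, and apply Lemma \ref{besic} to $I=I_j$ with $n=\lceil p^\kappa/\mu_j\rceil$. For each $s\in I_j$ the subspace $C_s=\{z\in Z:\pi_sz\in\pi_s\Gamma\}$ then satisfies
\begin{equation}\label{twosided}
\frac1{16p\,\mu_j}\le\#C_s\le\frac{24}{\mu_j}
\end{equation}
with probability at least $3/4$. Fix $Z$ so that \eqref{twosided} holds on three quarters of $I_j$. Next apply Proposition \ref{extend}. Since $\E\,\#N\le2$, there is a realization $\Gamma'$ for which $\#N\le8$ on three quarters of $I_j$.

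By Proposition \ref{extend}(iii) we now have $|\pi_s\Gamma'|\approx p^n\eta\mu_j$ on half of $I_j$, while $|\pi_s\Gamma'|=p^n|\pi_s\Gamma|$ on $\cO\setminus I_j$. This completes the induction, with $p^n\eta$ in place of $\eta$. The implicit constants do not change from step to step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Choose $k$ with $p^{-k}\le\eps$, and Lagrangians $L_0,L\subset V$ with $L_0\cap L=\{0\}$. Take a code which reads $L_0$ from $\T^2$, and $L$ from $\ell_s$ for all $s\in\T$ outside a set of measure $\eps$. Let $f=\cJ\varphi$ with $\varphi\in\cB(L)$.

For each $l\in L_0$ choose $z_l\in\Gamma^\perp\cap\T^2$ with $\sigma z_l=l$. The $p^k$ vectors $W_0(l)\varphi$ are multiples of distinct elements of $\cB(L)$. At the times under consideration, the functions $U_sW(z_l)f=U_s\cJ W_0(l)\varphi$ therefore have disjoint supports. By \eqref{egorov} these supports are the translates of the support of $U_sf$ by the elements $\pi_sz_l$ of $\T$. So the support of $U_sf$ fills at most the proportion $p^{-k}$ of any coset of $\T$.
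\end{proof}

\section{Construction of the divergent series}\label{divergence}

We use the following polynomials, which are constructed in Appendix \ref{polys}.

\begin{lemma}\label{pattern}
For every sufficiently large integer $\nu$ there are a space $H=\F^r$, a nonempty set $\Lambda\subset H$, unimodular numbers $c_\la$ for $\la\in\Lambda$, and a map $\rho:\Lambda\to\{0,\dots,\mathsf N-1\}$ for some integer $\mathsf N$, such that the sums
$$
P_b(\theta)=(\#\Lambda)^{-1/2}\sum_{\la\in\Lambda:\;\rho(\la)\le b}c_\la\,\chi(\la\cdot\theta)
$$
satisfy $|P_{\mathsf N-1}|\lc1$ on $H$, and $\max_b|P_b|\gc\sqrt\nu$ on at least half of $H$.
\end{lemma}

We first work on $K^d$. In the next proposition $\omega$ denotes a ball in $K$, so that $\one_\omega(Q(D))$ is the projection to a spherical shell. Its symbol is locally constant, and it therefore maps $\cS(K^d)$ to itself.

\begin{proposition}\label{block}
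Let $\nu$ be large and $d\ge2$. There are a nonzero $f\in\cS(K^d)$, a number $R\ge1$ and a finite family $\Omega$ of balls contained in $\{u\in K:|u|=R\}$, such that $|Q|=R$ on the support of $\widehat f$ and such that the function
$$
f^*=\max_{\omega\in\Omega}|\one_\omega(Q(D))f|
$$
has the following properties.

(i) If $d=2$, then $\|f^*\|_2\gc\sqrt\nu\,\|f\|_2$.

(ii) If $d\ge3$, then there is a compact open set $X$ such that $|f|\lc\one_X$, and $f^*\gc\sqrt\nu$ on at least half of $X$.
\end{proposition}

\begin{proof}
After a $K$-linear change of variables we may assume that
$$
Q(\xi)=q_0\xi_0^2+q_1\xi_1^2+\dots+q_{d-1}\xi_{d-1}^2,\qquad 0<|q_i|\le1 .
$$
We first consider the parabolic symbol $\tau+\sum_{i\ge1}q_i\xi_i^2$ and the corresponding operator $\cL$ in the variables $(t,x)\in K\times K^{d-1}$. Write $\mathbf U_t=U_{2q_1t}\otimes\dots\otimes U_{2q_{d-1}t}$. The Fourier transform of $g(t)\mathbf U_t\psi(x)$ is $\widehat g(\tau+\sum q_i\xi_i^2)\widehat\psi(\xi)$. Hence
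\begin{equation}\label{fibre}
\one_\omega(\cL)\big[g(t)\mathbf U_t\psi\big]=\big(\one_\omega(D)g\big)(t)\,\mathbf U_t\psi .
\end{equation}

\subsubsection*{The finite dimensional model}
Take the data of Lemma \ref{pattern}. Let $A'$ be the group of polynomials of degree less than $\mathsf N$, and put $E(\la)=T^{\rho(\la)}\in A'$. Split $\T$ into the $J=p^{\mathsf N}$ cosets $I_1,\dots,I_J$ of $T^{-\mathsf N}\T$, and pick $t_j\in I_j$. For $E\in A'$ the character $e(Et)$ is constant on each $I_j$. Define $\varphi_E\in\ell^2(H^J)$ by
$$
\varphi_E(\la_1,\dots,\la_J)=(\#\Lambda)^{-J/2}\prod_{i=1}^Jc_{\la_i}\,e\big(-E(\la_i)t_i\big)
$$
if all the $\la_i$ lie in $\Lambda$ and $\sum_iE(\la_i)=E$, and by zero otherwise. These vectors are orthogonal and $\sum_E\|\varphi_E\|^2=1$.

Identify $H^J$ with $\F^k$. Let $L_j$ be the Lagrangian whose basis $\cB(L_j)$ is the Fourier basis in the $j$th factor and the standard basis in the others. Its elements are labelled by $(\la_i)_{i\ne j}$ and by $\theta\in H$, where the $j$th factor is $(\#H)^{-1/2}\chi(-\theta\cdot\la_j)$. Call such an element admissible if $\la_i\in\Lambda$ for all $i\neq j$, and in that case put $E'=\sum_{i\ne j}E(\la_i)$. There are $n_0=(\#\Lambda)^{J-1}\#H$ admissible elements, and the vectors $\varphi_E$ are orthogonal to all the others.

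Let $t\in I_j$ and consider the coefficient of $\sum_{E\in A'\cap\omega}e(Et)\varphi_E$ at an admissible element. The phase $e(E(\la_j)(t-t_j))$ equals one, and the remaining phases do not depend on $\la_j$. For $\omega=E'+T^{b+1}\T$, the condition $E'+E(\la_j)\in\omega$ says that $\rho(\la_j)\le b$. Thus
\begin{equation}\label{coefficient}
\text{for $\omega=E'+T^{b+1}\T$ the coefficient has modulus $n_0^{-1/2}|P_b(\theta)|$.}
\end{equation}
For $b=\mathsf N-1$ this ball is $T^{\mathsf N}\T$, which contains all of $A'$. Let $\Omega_0$ be the family of all balls $E+T^{b+1}\T$ with $E\in A'$ and $0\le b<\mathsf N$.

\subsubsection*{The function on space-time}
Apply Theorem \ref{program} to the balls $2q_1I_j$ and the Lagrangians $L_j$, with $\delta=1/2$. We obtain an isometry $\cJ$ and compact open sets $G_j\subset I_j$, of relative measure at least $1/2$, such that for $t\in G_j$ the isometry separates $L_j$ at time $2q_1t$. Denote the size by $m(t)$.

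If $d=2$, put $\psi_E=\cJ\varphi_E$. If $d\ge3$, split the sets $G_j$ into finitely many balls on which $m$ is constant. Apply Theorem \ref{size} to the images of these balls under $t\mapsto2q_2t$, with the numbers $1/m$. This gives $w$ and $\eta$. After replacing each $G_j$ by a compact open subset of at least half its measure, we may assume that for $t\in G_j$ the function $U_{2q_2t}w$ has constant modulus on its support, and that this support has measure $\approx\eta/m(t)$. Put
$$
\psi_E=(n_0\eta)^{1/2}\,\cJ\varphi_E\otimes w\otimes\one_\T\otimes\dots\otimes\one_\T ,
$$
and note that $U_s\one_\T=\one_\T$ for $s\in\cO$.

In both cases let $h=\sum_j|I_j||G_j|^{-1}\one_{G_j}$, so that $0\le h\le4$, and define $F\in\cS(K^d)$ by
$$
F(t,x)=h(t)\sum_{E\in A'}e(Et)\,\mathbf U_t\psi_E(x).
$$
The function $h$ has mean one on each $I_j$, and therefore $\widehat h=\one_\T$ on $T^{\mathsf N}\T$. The balls in $\Omega_0$ are unions of cosets of $\T$ in $T^{\mathsf N}\T$. So \eqref{fibre} gives
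\begin{equation}\label{projection}
\one_\omega(\cL)F(t,x)=\sum_{E\in A'\cap\omega}e(Et)\,\mathbf U_t\psi_E(x),\qquad t\in\T,\ \omega\in\Omega_0 .
\end{equation}
Put $F^*=\max_{\omega\in\Omega_0}|\one_\omega(\cL)F|$.

Fix $t\in G_j$. The images under $U_{2q_1t}\cJ$ of the $n_0$ admissible elements of $\cB(L_j)$ have disjoint supports of measure $m(t)$. Call their union $X_t$. Each point $x_1\in X_t$ determines a label $\theta=\theta(x_1)$, and this label is uniformly distributed in $H$.

If $d=2$, then \eqref{coefficient} and \eqref{projection} give $F^*\ge(n_0m(t))^{-1/2}\max_b|P_b(\theta)|$ on $X_t$. Hence $\int F^*(t,x)^2dx\gc\nu$ for $t\in\bigcup_jG_j$. Since $\|F\|_2^2=\int h^2\lc1$, the pair $F,F^*$ satisfies (i).

If $d\ge3$, let $X$ be the set of points $(t,x)$ such that $t\in\bigcup_jG_j$, $x_1\in X_t$, $U_{2q_2t}w(x_2)\ne0$ and $x_i\in\T$ for $i\ge3$. The function $F$ vanishes outside $X$. On $X$ we have $|U_{2q_2t}w|\approx(m(t)/\eta)^{1/2}$, which cancels the dependence on $m(t)$. By \eqref{coefficient} and \eqref{projection},
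$$
|F|\lc|P_{\mathsf N-1}(\theta)|\lc1,\qquad F^*\gc\max_b|P_b(\theta)|\qquad\text{on }X .
$$
So the pair $F,F^*$ satisfies (ii).

\subsubsection*{Passage to the sphere}
For $\zeta\in K$ of large absolute value put
$$
f(x_0,x)=e(\zeta x_0)\,F\big(x_0/(2q_0\zeta),x\big).
$$
A frequency $(\tau,\xi)$ of $F$ corresponds to the frequency $(\zeta+\tau/(2q_0\zeta),\xi)$ of $f$, at which $Q$ takes the value
$$
q_0\zeta^2+\Big(\tau+\sum_{i\ge1}q_i\xi_i^2\Big)+\frac{\tau^2}{4q_0\zeta^2}.
$$
As $\widehat F$ has compact support, the last term lies in $\T$ when $|\zeta|$ is large. It then has no effect on membership of the balls in $\Omega=\{q_0\zeta^2+\omega:\omega\in\Omega_0\}$. Thus $f^*(x_0,x)=F^*(x_0/(2q_0\zeta),x)$, and the proposition follows with $R=|q_0\zeta^2|$.
\end{proof}

For $g\in L^2(\T^d)$ and a ball $\omega\subset K$ put
$$
\Pi_\omega g(x)=\sum_{n\in A^d:\;Q(n)\in\omega}\widehat g(n)\,e(n\cdot x).
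$$
The set $\omega\cap A$ is either empty or an interval for the order on $A$, so
\begin{equation}\label{twice}
|\Pi_\omega g|\le2\sup_\la|S_\la g| .
\end{equation}
Replacing $f$ by $f(T^m\,\cdot\,)$ in Proposition \ref{block} multiplies the balls in $\Omega$ by $T^{2m}$. We may therefore assume that $f$ and $f^*$ are supported in $\T^d$, and that $X\subset\T^d$. Then $\Pi_\omega f=\one_\omega(Q(D))f$ on $\T^d$ for $\omega\in\Omega$, since both sides have the same Fourier coefficients. Theorem \ref{plane} now follows from Proposition \ref{block}(i) and \eqref{twice}, on letting $\nu\to\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$, $X$ and $\Omega$ be as above. We first fill half of the torus with disjoint copies of $X$.

Suppose that the part of $\T^d$ not yet covered is compact and open. Split it into cosets $a+T^{-m}\T^d$, where $m$ is larger than at all earlier stages, and place the function $f(T^m(x-a))$ and the set $a+T^{-m}X$ in each coset. This covers the proportion $|X|$ of the uncovered part. After finitely many stages at least half of $\T^d$ is covered. Let $g_\nu$ be the sum of all the functions placed. Their supports are disjoint, so $\|g_\nu\|_\infty\lc1$.

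The functions of the stage with parameter $m$ have their frequencies in $\{|Q|=p^{2m}R\}$. For $\omega\in T^{2m}\Omega$ the projection $\Pi_\omega$ therefore annihilates the other stages, and it maps each function of this stage to a function supported in its own coset. Consequently, if $\Omega_\nu$ is the union of the families $T^{2m}\Omega$, then
\begin{equation}\label{quarter}
\Big|\Big\{x\in\T^d:\max_{\omega\in\Omega_\nu}|\Pi_\omega g_\nu(x)|\ge c\sqrt\nu\Big\}\Big|\ge\frac14 ,
\end{equation}
where $c>0$ does not depend on $\nu$. The function $g_\nu$ is a trigonometric polynomial. The values of $Q$ at its frequencies, and the balls in $\Omega_\nu$, lie in a bounded subset of $\{|u|\ge1\}$.

Regard the $g_\nu$ as functions on $K^d/A^d$. Let $\nu_i=\nu_0i^6$ with $\nu_0$ large, and put
$$
g(x)=\sum_{i=1}^\infty i^{-2}g_{\nu_i}(T^{m_i}x).
$$
The series converges uniformly, so $g$ is continuous. We let the integers $m_i$ increase so quickly that two conditions hold. First, for $\omega\in T^{2m_i}\Omega_{\nu_i}$ the projection $\Pi_\omega$ annihilates all terms except the $i$th. Second, the polynomials $g_{\nu_i}(T^{m_i}x)$ and their projections depend, for different $i$, on disjoint sets of digits of $x$.

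By \eqref{quarter}, the events
$$
\max_{\omega\in T^{2m_i}\Omega_{\nu_i}}|\Pi_\omega g(x)|\ge c\sqrt{\nu_0}\;i
$$
have probability at least $1/4$, and they are independent. By the Borel--Cantelli lemma almost every $x$ belongs to infinitely many of them. In view of \eqref{twice}, $\sup_\la|S_\la g|=\infty$ almost everywhere. Each $S_\la g$ is finite almost everywhere and each $\la$ has finitely many predecessors, so the supremum may be replaced by the upper limit.
\end{proof}

\appendix

\section{Rearranged polynomials with unimodular coefficients}\label{polys}

We prove Lemma \ref{pattern}. The first step is a version of the rearrangement of the Haar system in \cite{ol}. The second step makes the moduli of the coefficients equal, which is what produced the constant factor $n_0^{-1/2}$ in \eqref{coefficient}.

\subsubsection*{Large partial sums}
Take one variable $\theta_u\in\F$ for each word $u$ of length $|u|<\nu$ in the alphabet $\F$, and let $H_0$ be the space of all $\theta=(\theta_u)$. A point $\theta$ determines a path of words, by $u_0=\emptyset$ and $u_{i+1}=u_i\theta_{u_i}$. The variables $X_i=\chi(\theta_{u_i})$, $0\le i<\nu$, are independent and uniformly distributed on the $p$th roots of unity. Put
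$$
h_u(\theta)=\chi(\theta_u)\,\one\{u\text{ lies on the path of }\theta\}.
$$
The indicator prescribes $\theta_v$ for the $|u|$ proper initial segments $v$ of $u$. Hence the nonzero Fourier coefficients of $h_u$ have modulus $p^{-|u|}$, and $u$ is the longest word at which any frequency of $h_u$ has a nonzero entry. In particular the spectra of the $h_u$ are disjoint.

Keep a word $u=a_1\cdots a_l$ if $|\chi(a_1)+\dots+\chi(a_i)|\le4\sqrt\nu$ for all $i\le l$, and discard it otherwise. The sum of the $h_u$ over the kept words is the random walk $\sum X_i$, stopped when it first leaves the disc of radius $4\sqrt\nu$. This sum is therefore bounded by $4\sqrt\nu+1$. By Kolmogorov's inequality, with probability at least $15/16$ all of $u_0,\dots,u_{\nu-1}$ are kept. So the mean square $\nu'$ of the sum satisfies $15\nu/16\le\nu'\le\nu$.

Order the words of length at most $\nu$ recursively, as follows. Among the words which begin with $u$, first list those beginning with $ua$ where $\Re\chi(a)<0$, one letter $a$ after another. Then list $u$, and then the remaining words in the same way. With this order, $u_i$ precedes $u_\nu$ exactly when $\Re X_i>0$. If the whole path is kept, the sum of the $h_u$ over the kept words preceding $u_\nu$ therefore has real part
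$$
\sum_{i<\nu}(\Re X_i)_+\ge\#\{i<\nu:X_i=1\}.
$$
For large $\nu$ this is at least $\nu/(2p)$ with probability at least $15/16$.

Let $\mathsf N$ be the number of kept words of length less than $\nu$. Write the sum of the corresponding $h_u$ as $\sum_{\la\in\Lambda_0}\alpha_\la\chi(\la\cdot\theta)$, where $|\alpha_\la|=p^{-l(\la)}$ with integers $l(\la)\ge0$. Let $\rho_0(\la)\in\{0,\dots,\mathsf N-1\}$ be the position of the word from which $\la$ arises. We have shown that the full sum is $O(\sqrt\nu)$, and that the largest of the partial sums over $\{\rho_0\le b\}$ is at least $\nu/(2p)$ in modulus on seven eighths of $H_0$.

\subsubsection*{Equal moduli}
Let $\mu_1,\dots,\mu_D$ be a list in which each $\la\in\Lambda_0$ appears $l(\la)$ times. Introduce new variables $(w_i,y_i)\in\F\times H_0$ for $1\le i\le D$, and let $H=H_0\times(\F\times H_0)^D$. Replace the term $\alpha_\la\chi(\la\cdot\theta)$ by
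\begin{equation}\label{flat}
\alpha_\la\,\chi(\la\cdot\theta)\prod_{i=1}^D\chi\big(w_i\,y_i\cdot(\la-\mu_i)\big).
\end{equation}
The $i$th factor equals one if $\mu_i=\la$. Otherwise it has $p^2$ nonzero Fourier coefficients, all of modulus $1/p$, because
$$
\chi(wz)=p^{-1}\sum_{a,b\in\F}\chi(-ab)\,\chi(aw+bz).
$$
So all nonzero Fourier coefficients of \eqref{flat} have modulus $p^{-l(\la)}p^{-(D-l(\la))}=p^{-D}$. The spectra of these functions are disjoint. Let $\Lambda\subset H$ be their union, and put $\rho=\rho_0(\la)$ on the spectrum of \eqref{flat}.

The function \eqref{flat} equals $\alpha_\la\chi(\la\cdot(\theta+\sum_iw_iy_i))$ times a unimodular factor which does not depend on $\la$. The moduli of the partial sums therefore have the same joint distribution as before. By Parseval's identity $p^{-2D}\#\Lambda=\nu'$. Dividing by $\sqrt{\nu'}$ gives the polynomials $P_b$ of Lemma \ref{pattern}. \qed

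\end{document}
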